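\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{\bf The Malliavin--Stein method for multivariate Gaussian polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Y=h(X)$ be a polynomial of degree $q\ge3$ in $d$ independent standard Gaussian variables. Suppose that $h$ is homogeneous or that its leading form is nonsingular. The second condition holds for almost every polynomial, and for almost every element of the $q$-th Wiener chaos over $\R^d$. We construct a polynomial Stein operator for $Y$ and prove that, on every finite sum of Wiener chaoses, the total variation distance to $Y$ is bounded above and below by powers of the associated Malliavin--Stein discrepancy. The approximating functional may depend on infinitely many Gaussian variables. This gives necessary and sufficient conditions, with rates, for convergence to targets beyond the second chaos. The operator need not characterise $Y$ among all laws, even when every moment is prescribed. We exclude the false solutions by a dimension-free form of Watson's uniqueness theorem. For the remaining polynomials $h$, the upper bound holds once finitely many values of the characteristic function are added to the discrepancy. We also prove that a product of three or more independent Gaussians has no algebraic Stein operator, which answers a question of Azmoodeh, Gasbarra and Gaunt.
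\end{abstract}

\section{Introduction}

Our results concern the following class of operators.

\begin{mydef}\label{def:adm}
Let $Y$ have moments of all orders. Consider an operator
\[
\St=\sum_{k=0}^T p_k(y)\partial^k=\sum_{j=0}^m y^jA_j(\partial),\qquad A_m\neq0,
\]
where $p_k$ and $A_j$ are real polynomials. It is a \emph{polynomial Stein operator} for $Y$ if $\E[\St f(Y)]=0$ for all $f(y)=e^{ity}$, $t\in\R$. Let $k_0$ be the least $k$ with $\deg p_k=m$. For an integer $q\ge3$, we call $\St$ \emph{$q$-admissible} if
\begin{itemize}
\item[(A1)] $A_m(it)\neq0$ for all $t>0$;
\item[(A2)] $\deg p_k\le m-(k_0-k)(1-2/q)$ whenever $k<k_0$ and $p_k\ne0$.
\end{itemize}
\end{mydef}

The Malliavin--Stein method of Nourdin and Peccati \cite{NP,NPbook} turns a Stein operator into a criterion for convergence in law on Wiener space. It was first developed for Gaussian and gamma targets, and later for variance-gamma targets \cite{ET}. Azmoodeh, Peccati and Poly \cite{APP} treated all targets of finite rank in the second chaos. They showed that a sequence in a finite sum of chaoses converges to such a target exactly when finitely many cumulants converge and a combination of iterated Gamma operators has asymptotically vanishing conditional expectation. Krein \cite{Kr} extended this to the sum of the first two chaoses, and \cite{AMPS} obtained rates by the Stein--Tikhomirov method.

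Peccati \cite{Pe} raised the problem of polynomial targets of degree greater than two. The possible limit laws are now described by the closure theorem of Herry, Malicet and Poly \cite{HMP} and its refinement by Assaad \cite{As}. Azmoodeh, Gasbarra and Gaunt \cite{AGG1} gave an algorithm that searches for Stein operators of Gaussian polynomials, with a Malliavin--Stein method for these targets as the eventual aim. In \cite{AGG2} they proved, case by case, Stein characterisations of $H_q(X_1)$ and $X_1\cdots X_q$ for $q\le8$, and Gamma characterisations of $H_3(X_1)$ and $H_4(X_1)$. In \cite{AGG3} they related Stein operators to holonomic functions. These works give no bound on the distance to a target of degree three or more in terms of its Stein operator.

Let $Y=h(X)$, where $X\sim N(0,I_d)$ and $h$ has degree $q\ge3$. We say that the leading form $h_q$ of $h$ is \emph{nonsingular} if $\nabla h_q$ has no zero in $\C^d\setminus\{0\}$. Let $\W_Q$ be the sum of the Wiener chaoses of orders $0,\dots,Q$ of an isonormal process; we call its elements \emph{Wiener polynomials}. Theorems \ref{thm:main} and \ref{thm:exist} together give our main result. \emph{If $h$ is homogeneous or $h_q$ is nonsingular, then $Y$ has a $q$-admissible Stein operator. For any such operator and any $Q$, there are $C,\alpha>0$ such that}
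\begin{equation}\label{eq:intro}
\dTV(F,Y)\le C\Big(\E\big|\E[\Theta(F)\mid F]\big|+\sum_{k=1}^K|\E F^k-\E Y^k|\Big)^{\alpha},\qquad F\in\W_Q.
\end{equation}
Here $\Theta(F)$ is an explicit combination of iterated Gamma operators, and $K$ depends only on the operator. A reverse inequality also holds, so the criterion is necessary and sufficient. The targets covered include all sums $\sum_{i\le d}\lambda_iH_q(X_i)$, all multilinear forms, and a dense open set of full measure in the $q$-th chaos over $\R^d$.

The main obstacle is that \eqref{eq:intro} cannot be deduced from a Stein characterisation valid for all laws. Example \ref{ex:false} exhibits a law, different from that of $Y$, which satisfies the same admissible Stein identity and has the same moments. The proof must therefore use that $F$ is a Wiener polynomial. Put $a=2/(q-2)$. Under (A2), a false solution differs from the characteristic function of $Y$ by a term no smaller than $\exp(-Ct^{-a})$ as $t\downarrow0$. We show that Wiener polynomials cannot produce such a difference. In a fixed dimension one would rotate the contour of integration and apply Watson's theorem, as in the theory of Borel summation \cite{So}. The cost of that rotation is exponential in the dimension. We rotate only a bounded number of nonlinear coordinates, by running a polynomial vector field in complex time.

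The result has two limitations. First, we do not determine the best exponent $\alpha$. Second, when $h$ is inhomogeneous and $h_q$ is singular, we prove \eqref{eq:intro} only if an admissible operator is available. Without one, Proposition \ref{prop:all} gives the bound with finitely many values of the characteristic function added, and we do not know whether they can be removed.

Section \ref{sec2} defines the discrepancy and collects moment estimates. Section \ref{sec3} continues the characteristic function of a Wiener polynomial to the complex domain, and Section \ref{sec4} proves \eqref{eq:intro}. Section \ref{sec5} constructs admissible operators and answers two questions of \cite{AGG1}. A smoothing lemma is proved in Appendix \ref{app}.

\medskip
\noindent\emph{Note on notation:} We write $\varphi_F(t)=\E e^{itF}$ and $\|F\|_p=(\E|F|^p)^{1/p}$. The symbols $\nabla$, $\delta$ and $L$ denote the Malliavin derivative, the divergence and the Ornstein--Uhlenbeck generator \cite{NPbook}. On $\C^\nu$, the product $x\cdot y$ is bilinear and $|x|$ is the Hermitian norm. Throughout, $a=2/(q-2)$, so that $1/a=q/2-1$. Constants never depend on $F$ or on its number of variables.

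\section{Stein chains and moments of Wiener polynomials}\label{sec2}

\subsection{The discrepancy}

Let $\St$ be a polynomial Stein operator for $Y$. For $f(y)=e^{ity}$ we have $\E[\St f(F)]=\widehat\St\varphi_F(t)$, where
\[
\widehat\St=\sum_{j=0}^mA_j(it)(-i\partial_t)^j .
\]
Thus $\widehat\St\varphi_Y=0$, which forces $m\ge1$. Differentiating at $t=0$ shows that the Stein identity for $Y$ also holds for polynomial test functions.

For $F\in\W_Q$ let $\Gamma_F(U)=\langle\nabla F,-\nabla L^{-1}U\rangle$. Following the forward Stein chain of \cite{AGG1}, set
\[
g_0=0,\qquad g_{k+1}=\Gamma_F\big(g_k+p_k(F)\big),\qquad \Theta(F)=g_T+p_T(F).
\]
The operator is \emph{algebraic} in the sense of \cite{AGG1} when $\Theta(Y)=0$. Put $e_k=\E[g_k+p_k(F)]$. Integrating by parts $T$ times gives
\begin{equation}\label{eq:chain}
\E[\St f(F)]=\sum_{k<T}e_k\,\E f^{(k)}(F)+\E\big[\Theta(F)f^{(T)}(F)\big].
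\end{equation}

\begin{mydef}
For an integer $K\ge T+m+1$, let $\mu_K(F)=\sum_{k=1}^K|\E F^k-\E Y^k|$. The \emph{Malliavin--Stein discrepancy} and the \emph{weak discrepancy} are
\[
\Delta(F)=\E\big|\E[\Theta(F)\mid F]\big|+\mu_K(F),\qquad
\Delta_0(F)=\sup_{t\in\R}\frac{|\widehat\St\varphi_F(t)|}{(1+|t|)^T}+\mu_K(F).
\]
\end{mydef}

Suppose that $\|F\|_2\le B$. Taking $f=1,y,\dots,y^{T-1}$ in \eqref{eq:chain} gives a triangular system for the $e_k$, with bounded coefficients by hypercontractivity. Hence
\begin{equation}\label{eq:weak}
|e_k|\le C\mu_K(F)\quad(k<T),\qquad \Delta_0(F)\le C\Delta(F).
\end{equation}

\subsection{Moment estimates}

Let $f$ be a polynomial of degree at most $Q$ in a standard Gaussian vector $X$ of any finite dimension. For $1\le j\le k$ put
\[
N_{j,k}(f)=\max\,\langle\E\nabla^kf,\,T_1\otimes\dots\otimes T_j\rangle,\qquad N_j(f)=\max_kN_{j,k}(f).
\]
The first maximum is over tensors $T_i$ of Hilbert--Schmidt norm one whose orders are positive and sum to $k$. We use the theorem of Lata{\l}a \cite{La} in the form given by Adamczak and Wolff \cite[Theorem 1.3]{AW}: for $p\ge2$,
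\begin{equation}\label{eq:AW}
C_Q^{-1}\sum_{j=1}^Qp^{j/2}N_j(f)\le\|f-\E f\|_p\le C_Q\sum_{j=1}^Qp^{j/2}N_j(f).
\end{equation}
Here and below, $C_Q$ depends only on $Q$. In particular,
\begin{equation}\label{eq:double}
\|f\|_{p'}\le C_Q(p'/p)^{Q/2}\|f\|_p,\qquad 2\le p\le p',
\end{equation}
and this extends to $\W_Q$ by approximation.

\begin{lem}\label{lem:der}
Let $\|\cdot\|_{\rm op}$ be the operator norm of a multilinear form. For $p\ge2$ and $k\ge0$,
\[
\big\|\,\|\nabla^kf(X)\|_{\rm op}\big\|_p\le C_Q\,p^{-k/2}\|f\|_p .
\]
\end{lem}

\begin{proof}
Let $X^1,X^2,\dots$ be independent copies of $X$. The map $\theta\mapsto f(X\cos\theta+X^1\sin\theta)$ is a trigonometric polynomial of degree at most $Q$ whose values all have $L^p$ norm $\|f\|_p$. Its Fourier coefficients obey the same bound, so $\|\nabla f(X)\cdot X^1\|_p\le C_Q\|f\|_p$. By iteration, $\|\nabla^kf(X)[X^1,\dots,X^k]\|_p\le C_Q\|f\|_p$. For a fixed $k$-linear form $\mathsf A$, condition each $X^i$ on its component along the corresponding norming vector. Jensen's inequality then gives $\|\mathsf A[X^1,\dots,X^k]\|_p\ge(c\sqrt p)^k\|\mathsf A\|_{\rm op}$. Apply this conditionally on $X$.
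\end{proof}

\section{Characteristic functions in the complex domain}\label{sec3}

Fix integers $3\le q\le Q$ and a number $B\ge1$. This section studies the $F\in\W_Q$ that satisfy
\begin{equation}\label{eq:hyp}
\|F\|_2\le B,\qquad \|F\|_M\le BM^{q/2}
\end{equation}
for a large number $M$. Up to order $M$, the moments of such an $F$ grow no faster than those of a polynomial of degree $q$.

We work at a second large scale $n$. The notation $o(1)$ refers to the limit $\min(n,M/n)\to\infty$. Bounds written $O(\cdot)$ and $o(\cdot)$ may depend on $q,Q,B$ and on the parameters $\eta,R$ below, but they are uniform in $F$ and in the dimension. The letter $p$ denotes an exponent with $n\le p=O(n)$.

\subsection{A decomposition}

A polynomial $f$ of degree at most $2Q$ has \emph{weight} $w\in\{0,1,2,\dots\}$ if $\|f\|_2=O(1)$ and $\|f\|_M=O(M^{w/2})$. By \eqref{eq:AW} we then have $N_j(f)=O(\min(1,M^{(w-j)/2}))$. A second use of \eqref{eq:AW} gives
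\begin{equation}\label{eq:weight}
\|f\|_p\le\big(C_QN_w(f)+o(1)\big)p^{w/2}\quad(w\ge1),\qquad \|f-\E f\|_p=o(1)\quad(w=0).
\end{equation}
Weights add under multiplication, by H\"older's inequality and \eqref{eq:double}.

The next proof subtracts products of chaos elements until an $L^2$ energy is exhausted. This is the mechanism of the regularity lemmas in \cite{Ka,DS,HMP,Jo}. The additional feature that we need is that the factors have weight one.

\begin{lem}\label{lem:dec}
Fix $\eta>0$. Every $F\in\W_Q$ in finitely many variables that satisfies \eqref{eq:hyp} can be written
\[
F=P(G_1,\dots,G_r)+W,
\]
where:
\begin{itemize}
\item[(a)] $r=O(1)$, and $P$ is a real homogeneous polynomial of degree $q$ with coefficients $O(1)$;
\item[(b)] the $G_i$ are orthonormal and have weight one, and $G_i$ lies in a single chaos of order $k_i\in[1,Q]$;
\item[(c)] $W\in\W_Q$ and $\|W\|_p\le(C_Q\eta+o(1))p^{q/2}$.
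\end{itemize}
\end{lem}

\begin{proof}
Start from $W=F$, which has weight $q$, and treat $k=Q,Q-1,\dots,q$ in turn. Suppose that $\lambda=N_{q,k}(W)>\eta$. Put $\mathsf A=\E\nabla^kW$ and choose maximising tensors $T_1,\dots,T_q$. By maximality, $\lambda T_i$ is the contraction of $\mathsf A$ with the other $q-1$ tensors. In particular $T_i$ is symmetric, and its multiple Wiener integral $U_i$ satisfies
\[
N_j(U_i)\le C_Q\eta^{-1}N_{j+q-1}(W)=O(M^{(1-j)/2}).
\]
So $U_i$ has weight one.

Replace $W$ by $W-\lambda U_1\cdots U_q/k!$, which again has weight $q$. The chaos components of order greater than $k$ do not change. The tensor $\mathsf A$ becomes $\mathsf A-\lambda\operatorname{Sym}(T_1\otimes\dots\otimes T_q)$, so its squared norm drops by at least $\lambda^2>\eta^2$. Each value of $k$ therefore requires $O(1)$ steps. At the end $N_q(W)\le\eta$, so (c) holds by \eqref{eq:weight}. Moreover, $F-W$ is a combination, with coefficients $O(1)$, of $O(1)$ products of $q$ factors of weight one.

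It remains to make the factors orthonormal. Within each chaos, diagonalise their covariance matrix by an orthogonal matrix. This expresses the factors through orthogonal variables $V$ of weight one. Let $\zeta>0$. If $\|V\|_2\le\zeta$, then $\|V\|_{qp}\le(C_Q\zeta+o(1))\sqrt p$ by \eqref{eq:weight}. Deleting all such $V$ changes the sum of products by at most $(C_1\zeta+o(1))p^{q/2}$ in $L^p$, where $C_1=O(1)$ does not depend on $\zeta$. Take $\zeta=\eta/C_1$, absorb the change into $W$, and normalise the remaining variables $V$.
\end{proof}

\subsection{Rotation of the principal coordinates}

\begin{thm}\label{thm:rot}
For every $R\ge1$ there is $\Lambda=\Lambda(q,Q,B,R)$ with the following property. Let $\Lambda\le n\le M/\Lambda$ and $\tau=n^{-1/a}$, and let $F\in\W_Q$ satisfy \eqref{eq:hyp}. Then there is a holomorphic function $\Psi$ on
\[
\Omega_R=\{s\in\C:|\re s|<R,\ |\im s|<\pi/4\}
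\]
such that $|\Psi|\le e^n$ on $\Omega_R$ and
\[
|\Psi(s)-\varphi_F(\tau e^{-qs})|\le e^{-Rn},\qquad -R<s<R.
\]
\end{thm}

\begin{proof}
We prove the theorem with error $e^{-Rn}/2$ when $F$ is a polynomial on $\R^\nu$. The general case follows by conditioning on sufficiently many coordinates, which preserves \eqref{eq:hyp}.

Choose constants in the order
\[
\rho_0=C_QR,\quad \rho_1=e^{4R}\rho_0,\quad R_1=R+1+\log(2\rho_1),\quad \rho_2=4e^{4R_1}\rho_1,
\]
where $C_Q\ge2$ is fixed in Step 1. Put $p=\rho_2n$. Apply Lemma \ref{lem:dec} with a number $\eta=\eta(Q,R)$ to be fixed in Step 4. None of the four constants depends on $\eta$. Write $G=(G_1,\dots,G_r)$ and define
\[
\Gamma_{ij}=k_i^{-1}\nabla G_i\cdot\nabla G_j,\qquad v=\sum_ik_i^{-1}G_i\nabla G_i .
\]
Since $LG_i=-k_iG_i$, we have $\E\Gamma_{ij}=\delta_{ij}$, and the following polynomial identities hold on $\C^\nu$:
\begin{equation}\label{eq:v}
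v\cdot\nabla G_j=\sum_iG_i\Gamma_{ij},\qquad \delta v=x\cdot v-\operatorname{div}v=\sum_i(G_i^2-\Gamma_{ii}).
\end{equation}

\emph{Step 1: a good set.} By Lemma \ref{lem:der} and \eqref{eq:double}, $\Gamma_{ij}$ has weight zero. Hence $\|\Gamma_{ij}-\delta_{ij}\|_p=o(1)$. Use Markov's inequality and Lemma \ref{lem:der}, with exponents $p$ and $M$. Outside an event of probability $O(e^{-p})$ we obtain
\begin{gather*}
\Gamma_{ij}(X)=\delta_{ij}+o(1),\qquad \|\nabla^kG_i(X)\|_{\rm op}=O(M^{(1-k)/2})\quad(k\ge1),\\
\|\nabla^kW(X)\|_{\rm op}\le C_Q\eta\,p^{(q-k)/2}\quad(k\ge0).
\end{gather*}
Let $\mathbb B(x,\ell)$ denote the closed ball in $\C^\nu$ of centre $x$ and radius $\ell$. When these bounds hold, Taylor's formula gives $\nabla G_i(z)=\nabla G_i(X)+o(1)$ on $\mathbb B(X,2\sqrt p)$. The real vectors $\nabla G_i(X)$ have Gram matrix $k_i\delta_{ij}+o(1)$. Consequently every $z$ in this ball satisfies
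\begin{equation}\label{eq:good}
|\Gamma_{ij}(z)-\delta_{ij}|\le o(1),\qquad |v(z)|\le2|G(z)|,\qquad |W(z)|\le C_Q\eta\,p^{q/2}.
\end{equation}
Fix the deterministic bounds in \eqref{eq:good}, and let $\mathcal U\subset\C^\nu$ be the closed set on which they hold.

For a unit vector $u\in\R^r$, the variable $u\cdot G$ has weight one and variance one. Apply \eqref{eq:weight} to the points of a $1/2$-net of the sphere with at most $5^r$ elements. Since $5^{r/n}=1+o(1)$, we get $\|\,|G|\,\|_{2Rn}\le C_Q\sqrt{Rn}$. We can thus fix the constant in $\rho_0$ so that $\PP(|G|^2>\rho_0n)\le e^{-2Rn}$. Define
\begin{align*}
\mathcal A_0&=\{x\in\R^\nu:\ \mathbb B(x,2\sqrt p)\subset\mathcal U,\ |G(x)|^2\le\rho_0n\},\\
\mathcal A&=\{x\in\R^\nu:\ \mathbb B(x,\sqrt p)\subset\mathcal U,\ |G(x)|^2\le\rho_1n\}.
\end{align*}
Then $\mathcal A_0\subset\mathcal A$, and $\PP(X\notin\mathcal A_0)\le e^{-Rn}/2$ when $\Lambda$ is large.

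\emph{Step 2: the flow.} For $x\in\mathcal A$, let $\Phi_s(x)$ solve $\partial_s\Phi_s=v(\Phi_s)$, $\Phi_0=x$, in complex time. Follow the solution along a ray from $0$, with $|s|\le R_1$. As long as it stays in $\mathbb B(x,\sqrt p)$, \eqref{eq:v} and \eqref{eq:good} give
\begin{equation}\label{eq:flow}
|G(\Phi_sx)|\le e^{2|s|}|G(x)|,\qquad |\Phi_sx-x|\le e^{2R_1}\sqrt{\rho_1n}=\sqrt p/2 .
\end{equation}
So it never leaves that ball, and it is holomorphic on the disc $|s|\le R_1$. Along it we have $\partial_sG=G+o(\sqrt n)$. Hence, uniformly on the disc and in $x\in\mathcal A$,
\begin{gather}
G(\Phi_sx)=e^sG(x)+o(\sqrt n),\label{eq:G}\\
J_s(x):=\exp\Big(-\int_0^s(\delta v)(\Phi_ux)\,du\Big)=\exp\Big(\tfrac12(1-e^{2s})|G(x)|^2+o(n)\Big).\label{eq:J}
\end{gather}
For real $s$ the flow is a diffeomorphism from its open domain onto its image. Liouville's formula then gives, for bounded measurable $g$,
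\begin{equation}\label{eq:cov}
\E\big[\mathbf 1_{\mathcal A}\,(g\circ\Phi_s)\,J_s\big]=\E\big[\mathbf 1_{\Phi_s(\mathcal A)}\,g\big].
\end{equation}

\emph{Step 3: the approximation.} Set
\[
\Psi(s)=\E\big[\mathbf 1_{\mathcal A}\exp(i\tau e^{-qs}F\circ\Phi_s)\,J_s\big].
\]
The integrand is holomorphic in $s$ and uniformly bounded, so $\Psi$ is holomorphic on $\Omega_R$. Let $s\in(-R,R)$ and $y\in\mathcal A_0$. By \eqref{eq:flow}, the point $\Phi_{-s}y$ belongs to $\mathcal A$. Thus $\mathcal A_0\subset\Phi_s(\mathcal A)$, and \eqref{eq:cov} yields $|\Psi(s)-\varphi_F(\tau e^{-qs})|\le e^{-Rn}/2$.

\emph{Step 4: the bound.} By \eqref{eq:G} and the homogeneity of $P$,
\[
e^{-qs}F(\Phi_sx)=P(G(x))+e^{-qs}W(\Phi_sx)+o(n^{q/2}).
\]
The first term on the right is real, and $\tau n^{q/2}=n$. Fix $\eta$ so that $e^{QR}C_Q\eta\rho_2^{Q/2}\le1/4$. Then $|\exp(i\tau e^{-qs}F\circ\Phi_s)|\le e^{n/4+o(n)}$ for $s\in\Omega_R$. Also $\re e^{2s}\ge0$ there, so $|J_s|\le\exp(|G|^2/2+o(n))$. Finally, use \eqref{eq:J} and \eqref{eq:cov} with $s=-R_1$ and $g=1$:
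\[
\E\big[\mathbf 1_{\mathcal A}e^{|G|^2/2}\big]\le\exp\big(\tfrac12e^{-2R_1}\rho_1n+o(n)\big)\,\E[\mathbf 1_{\mathcal A}J_{-R_1}]\le e^{n/4+o(n)} .
\]
Therefore $|\Psi|\le e^{n/2+o(n)}\le e^n$.
\end{proof}

\subsection{A Watson theorem on Wiener space}

The strip in Theorem \ref{thm:rot} is wide enough to improve decay of order $\exp(-ct^{-a})$, for one constant $c$, to decay with any prescribed constant.

\begin{thm}\label{thm:watson}
For every $H\ge1$ there is $\Lambda=\Lambda(q,Q,B,H)$ with the following property. Let $F_1,F_2\in\W_Q$ satisfy \eqref{eq:hyp}, and suppose that $D=\varphi_{F_1}-\varphi_{F_2}$ obeys
\[
|D(t)|\le B\big(e^{-M/B}+\exp(-t^{-a}/B)\big),\qquad 0<t\le1 .
\]
If $\Lambda\le n\le M/\Lambda$, then $|D|\le e^{-Hn}$ on $[n^{-1/a},2n^{-1/a}]$.
\end{thm}

\begin{proof}
Since $qa>2$, we can fix $\lambda\in(2,qa)$. Let $\theta=\pi/(2\lambda)<\pi/4$. For a number $\sigma\ge2$ to be chosen, put $H_\sigma=e^{qa\sigma}/B$ and $R=\max(\sigma+3,H_\sigma,H+1)$. Let $\Psi$ be the difference of the two functions given by Theorem \ref{thm:rot}. The function $u=n^{-1}\log|\Psi|-2$ is nonpositive on $\Omega_R$, and it is subharmonic or identically $-\infty$.

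For $t=\tau e^{-qs}$ we have $t^{-a}=ne^{qas}$. If $\Lambda\ge BH_\sigma$, it follows that $|\Psi|\le(2B+2)e^{-nH_\sigma}$ on $[\sigma,\sigma+1]$. So $u\le-H_\sigma$ on this segment when $\Lambda$ is large. Apply the two-constants theorem in the rectangle $(\sigma-2,\sigma+3)\times(-\pi/4,\pi/4)$ slit along the segment. It gives $u\le-cH_\sigma$ on $\{\sigma-1\}\times[-\theta,\theta]$, where $c>0$ depends only on $\theta$. The maximum principle on $[-2,\sigma-1]\times[-\theta,\theta]$ now yields
\[
u(x+iy)\le-cH_\sigma\,\frac{\sinh(\lambda(x+2))\cos(\lambda y)}{\sinh(\lambda(\sigma+1))}.
\]
On $[-1,0]$ the right side is at most $-c'B^{-1}e^{(qa-\lambda)\sigma}$, with $c'>0$ independent of $\sigma$. Choose $\sigma$ so that this is below $-H-3$. Then $|D(\tau e^{-qs})|\le3e^{-(H+1)n}\le e^{-Hn}$ for $s\in[-1,0]$.
\end{proof}

\section{The Malliavin--Stein bound}\label{sec4}

\subsection{Stability of the differential equation}

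As in \cite{AMPS,AGG2}, we use the equation $\widehat\St\psi=0$. For a function $f$, write $\vec f=(f,f',\dots,f^{(m-1)})$. Let $I$ be a connected component of $\{t>0:A_m(it)\ne0\}$, fix $t_*\in I$, and put $w(t)=1+t+\operatorname{dist}(t,\partial I)^{-1}$.

We need the Hukuhara--Turrittin theorem \cite[Theorem 19.1]{Wa} in the following form. Between $t_*$ and either endpoint of $I$, the first order system satisfied by $\vec\psi$ has a fundamental matrix
\begin{equation}\label{eq:HT}
Z(t)\operatorname{diag}\big(e^{\omega_1(t)},\dots,e^{\omega_m(t)}\big),\qquad \|Z(t)^{\pm1}\|\le Cw(t)^N .
\end{equation}
Each $\omega_j$ is a polynomial in a fractional power of $|t-t_0|^{-1}$ at a finite endpoint $t_0$, and in a fractional power of $t$ at infinity. The exponent $N$ depends only on $\St$, and we enlarge it when convenient.

\begin{lem}\label{lem:ode}
Let $D\in C^m(I)$, with $\vec D$ bounded and $|\widehat\St D(t)|\le\varepsilon(1+t)^T$. Then there is a solution of $\widehat\St\psi=0$ on $I$ such that
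\[
|\vec D-\vec\psi\,|\le C\varepsilon w^N,\qquad |\vec\psi\,|\le C|\vec\psi(t_*)|\,w^N .
\]
The constants $C,N$ depend only on $\St$ and $t_*$.
\end{lem}

\begin{proof}
The vector $\vec D$ solves the system with a forcing term bounded by $\varepsilon$ times a power of $w$. On each side of $t_*$, the substitution by $Z$ in \eqref{eq:HT} turns this system into scalar equations $y_j'=\omega_j'y_j+f_j$, with $|f_j|\le C\varepsilon w^N$. Near the endpoint $\re\omega_j$ is monotone. If it is bounded above, we integrate from $t_*$. Otherwise it tends to $+\infty$ like a power of $w$, and we integrate from the endpoint. In both cases we obtain a solution bounded by $C\varepsilon w^{N+2}$. This gives particular solutions $u_\pm$ of the forced system on the two sides, with $|u_\pm|\le C\varepsilon w^N$ for a larger $N$.

Let $V_\pm\subset\C^m$ consist of the values at $t_*$ of those homogeneous solutions that are bounded by some power of $w$ on the corresponding side. By finite dimensionality, each such solution is bounded on that side by $Cw^N$ times its norm at $t_*$. Now $\vec D-u_\pm$ is such a solution, so $\vec D(t_*)$ is within $C\varepsilon$ of both $V_+$ and $V_-$. It is therefore within $C'\varepsilon$ of a point of $V_+\cap V_-$. Take this point as $\vec\psi(t_*)$, and apply the preceding bound to $\vec\psi$ and to $\vec D-u_\pm-\vec\psi$.
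\end{proof}

This already gives a bound for every target, at the price of side conditions that are not polynomial.

\begin{prop}\label{prop:all}
Let $Y=h(X)$ for an arbitrary nonconstant polynomial $h$. Then $Y$ has a polynomial Stein operator. For each such operator there is a finite set $\mathcal T\subset(0,\infty)$ such that, for every $Q$, there are $C,\alpha>0$ with
\[
\dTV(F,Y)\le C\Big(\Delta(F)+\sum_{t\in\mathcal T}|\varphi_F(t)-\varphi_Y(t)|\Big)^\alpha,\qquad F\in\W_Q .
\]
\end{prop}

\begin{proof}
The function $\exp(ith(x)-|x|^2/2)$ is holonomic in $(x,t)$ and rapidly decreasing in $x$. By Bernstein's theorem \cite{Be}, its integral in $x$ satisfies a nonzero linear differential equation with polynomial coefficients. The real or the imaginary part of the corresponding operator in $y$ is a polynomial Stein operator.

On each component $I$ choose $m$ points at which the values of a solution determine it, and let $\mathcal T$ consist of all these points. Let $\varepsilon$ be the quantity in parentheses. We may assume that it is small, so that $\|F\|_2$ is bounded and $\operatorname{Var}F$ is bounded below. Apply Lemma \ref{lem:ode} to $D=\varphi_F-\varphi_Y$, using \eqref{eq:weak}. Then $\psi=O(\varepsilon)$ on $\mathcal T\cap I$, so $|D|\le C\varepsilon w^N$ on $I$. Since $D$ is uniformly Lipschitz and $D(-t)=\overline{D(t)}$, we get $|D(t)|\le C\varepsilon^{1/(N+1)}(1+|t|)^N$ on $\R$. Lemma \ref{lem:smooth} completes the proof.
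\end{proof}

\subsection{Admissible operators}

\begin{thm}\label{thm:main}
Let $Y=h(X)$ have degree $q\ge3$, and let $\St$ be a $q$-admissible Stein operator for $Y$. There is an integer $K=K(\St)$ such that the following hold for every $Q$.
\begin{itemize}
\item[(a)] There are $C,\alpha>0$ such that every $F\in\W_Q$ satisfies
\[
\dTV(F,Y)\le C\Delta_0(F)^\alpha\qquad\text{and}\qquad \dTV(F,Y)\le C\Delta(F)^\alpha .
\]
\item[(b)] For every $B$ there are $C,\alpha>0$ such that $\Delta(F)\le C\,\dTV(F,Y)^\alpha$ for all $F\in\W_Q$ with $\|F\|_2\le B$.
\end{itemize}
\end{thm}

\begin{proof}
(a) We may assume that $Q\ge q$. By \eqref{eq:weak} it suffices to prove the first bound. Let $\Delta_0(F)\le\varepsilon=e^{-M}$, where $M$ is large, and put $D=\varphi_F-\varphi_Y$. The letter $\kappa$ denotes a positive constant that may decrease from line to line. We call a quantity \emph{negligible} if its modulus is at most $Ce^{-\kappa M}$. Since $\|F\|_2\le C$, each fixed derivative of $D$ is uniformly bounded, and $|D(t)|\le C|t|$.

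By (A1), Lemma \ref{lem:ode} applies with $I=(0,\infty)$ and $t_*=1$. On $(0,1]$ write the resulting solution as $\vec\psi=Z\,(c_je^{\omega_j})_{j\le m}$. Then $|c_j|\le C$ and
\begin{equation}\label{eq:coef}
|c_j|\,e^{\re\omega_j(t)}\le Ct^{-N}\big(|\vec D(t)|+\varepsilon t^{-N}\big),\qquad 0<t\le1 .
\end{equation}
Fix $K\ge N+T+m+1$. We will show that every $c_j$ is negligible. Lemma \ref{lem:ode} and the bound $|D(t)|\le C|t|$ then give $|D(t)|\le Ce^{-\kappa M}(1+|t|)^N$ on $\R$, and (a) follows from Lemma \ref{lem:smooth}.

Condition (A2) says that $|A_j(it)/A_m(it)|\le Ct^{-(m-j)(1+a)}$ on $(0,1]$. So, for any solution $\chi$ of $\widehat\St\chi=0$, the vector $U=(t^{j(1+a)}\chi^{(j)})_{j<m}$ satisfies $|U'|\le Ct^{-1-a}|U|$. Gronwall's lemma gives $|U(t)|\ge e^{-Ct^{-a}}|U(1)|$. Applying this to the columns of \eqref{eq:HT}, we find $C_0=C_0(\St)>0$ with
\begin{equation}\label{eq:C0}
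\re\omega_j(t)\ge-C_0t^{-a},\qquad 0<t\le1 .
\end{equation}
Set $b_j=0$ if $\re\omega_j$ is bounded below on $(0,1]$. Otherwise $-\re\omega_j(t)$ is asymptotic to a positive multiple of $t^{-b_j}$, where $0<b_j\le a$. Suppose, for some $b>0$, that all $c_j$ with $b_j<b$ are negligible. Then
\begin{equation}\label{eq:flat}
|D(t)|\le C\big(e^{-\kappa M}+\exp(-\kappa t^{-b})\big),\qquad 0<t\le1 .
\end{equation}
Indeed, Lemma \ref{lem:ode} gives this with an extra factor $t^{-N}$. We remove that factor by decreasing $\kappa$ and using $|D(t)|\le Ct$ for exponentially small $t$.

\emph{Step 1: the indices with $b_j=0$.} The first $K$ moments agree to within $\varepsilon$, so Taylor's formula gives $|\vec D(t)|\le C(\varepsilon+t^{N+1})$ on $(0,1]$. By \eqref{eq:coef}, $|c_j|\le C(\varepsilon t^{-2N}+t)$. The choice $t=\varepsilon^{1/(2N+1)}$ shows that $c_j$ is negligible. Hence \eqref{eq:flat} holds for some $b>0$.

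\emph{Step 2: the indices with $0<b_j<a$.} Put $\beta=\max(1/b,Q/2+2)$, $\sigma=M^{-\beta}$ and $\ell=\lceil M/\log M\rceil$. By \eqref{eq:flat}, $D$ is negligible on $[-\sigma,\sigma]$. So is its Taylor polynomial of degree $\ell-1$, since by \eqref{eq:double} the remainder is at most $(C\sigma M^{Q/2})^\ell\le e^{-M}$. A polynomial of degree less than $\ell$ that is bounded by $1$ on $[-1,1]$ is bounded by $3^\ell$ on the unit disc, and so are its coefficients. Therefore
\[
|\E F^k-\E Y^k|\le C\,k!\,\sigma^{-k}3^\ell e^{-\kappa M},\qquad k<\ell .
\]
This is uniformly negligible for $k\le\ell'=2\lceil\theta M/\log M\rceil$, provided the constant $\theta>0$ is small. As $\ell'$ is even and $Y$ has degree $q$, we get $\|F\|_{\ell'}\le C(\ell')^{q/2}$.

Choose $b'\in(0,a)$ larger than every $b_j<a$, and put $t_1=M^{-1/b'}$. Taylor's formula, with the remainder expressed through $D^{(\ell')}$, gives
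\[
|\vec D(t_1)|\le Ce^{-\kappa M}+M^C\big(CM^{1/a-1/b'}\big)^{\ell'},
\]
which is negligible. If $b_j<a$, then $\re\omega_j(t_1)\ge-o(M)$, so $c_j$ is negligible by \eqref{eq:coef}. Hence \eqref{eq:flat} holds with $b=a$.

\emph{Step 3: $F$ satisfies \eqref{eq:hyp}.} We now know that $D$ is negligible on $[-\tau_0,\tau_0]$, where $\tau_0=M^{-1/a}$. For a new small constant $\theta$, put $\ell=\lceil\theta M\rceil$ and
\[
g(y)=\Big(1-\frac{\sin u}{u}\Big)^\ell,\qquad u=\tau_0y/\ell .
\]
The function $g$ is the Fourier transform of a signed measure on $[-\tau_0,\tau_0]$ of total variation at most $2^\ell$. It satisfies $0\le g\le u^{2\ell}$, and $g\ge2^{-\ell}$ when $|u|\ge2$. For small $\theta$ we have $\E g(Y)\le(C(\ell/M)^{1/a})^{2\ell}\le4^{-\ell}$ and $2\ell/\tau_0\le M^{q/2}$. Hence, again for small $\theta$,
\[
\PP(|F|\ge M^{q/2})\le2^\ell\,\E g(F)\le2^{-\ell}+C4^\ell e^{-\kappa M}\le e^{-\kappa'M}
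\]
with a constant $\kappa'>0$. On the other hand, the Paley--Zygmund inequality and \eqref{eq:double} give $\PP(|F|\ge\|F\|_p/2)\ge e^{-C_Qp}$ for $p\ge2$. Taking $p=\kappa'M/(2C_Q)$ shows that $\|F\|_p\le2M^{q/2}$. By \eqref{eq:double}, $\|F\|_M\le CM^{q/2}$.

\emph{Step 4: the indices with $b_j=a$.} By Steps 2 and 3, Theorem \ref{thm:watson} applies to $F$ and $Y$ with a constant $B$ independent of $F$ and $M$. Take $H=m(C_0+2)$, enlarge $\Lambda$ so that $\Lambda\ge C_0+2$, and put $n=M/\Lambda$ and $\tau=n^{-1/a}$. Then $|D|\le e^{-Hn}$ on $[\tau,2\tau]$. Since $D^{(m)}$ is bounded, the interpolation inequality for derivatives on an interval of length $r=e^{-Hn/m}\le\tau$ gives
\[
|D^{(k)}(\tau)|\le C\big(r^{-k}e^{-Hn}+r^{m-k}\big)\le Ce^{-(C_0+2)n},\qquad k<m .
\]
Use \eqref{eq:coef} and \eqref{eq:C0} at $t=\tau$. They yield $|c_j|\le Cn^Ce^{-2n}$, which is negligible. This proves (a).

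(b) We may assume that $\varepsilon=\dTV(F,Y)$ is small. A maximal coupling and the Cauchy--Schwarz inequality give $|\varphi_F^{(k)}-\varphi_Y^{(k)}|\le C\sqrt\varepsilon$ for $k\le K$. So $\Delta_0(F)\le C\sqrt\varepsilon$, and $\operatorname{Var}F$ is bounded below. By \eqref{eq:chain} and \eqref{eq:weak},
\[
|\E[\Theta(F)e^{itF}]|\le C\sqrt\varepsilon\,(1+|t|^{-T}).
\]
The Wiener polynomial $\Theta(F)$ has bounded degree and bounded $L^2$ norm. The left side is therefore uniformly Lipschitz in $t$, and so it is at most $C\varepsilon^{1/(2T+2)}$ for all $t$. Apply Lemma \ref{lem:smooth} to the measure $g\mapsto\E[\Theta(F)g(F)]$, whose total variation is $\E|\E[\Theta(F)\mid F]|$.
\end{proof}

\begin{cor}
In the setting of Theorem \ref{thm:main}, let $(F_n)$ be a sequence in $\W_Q$. The following are equivalent:
\begin{itemize}
\item[(a)] $F_n\to Y$ in law;
\item[(b)] $F_n\to Y$ in total variation;
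\item[(c)] $\E F_n^k\to\E Y^k$ for $k\le K$, and $\E[\Theta(F_n)\mid F_n]\to0$ in $L^1$.
\end{itemize}
\end{cor}

\begin{proof}
A tight sequence in $\W_Q$ is bounded in every $L^p$, by \eqref{eq:double} and the Paley--Zygmund inequality. Under (a) the variances thus converge, and Lemma \ref{lem:smooth} with $N=1$ gives (b); this implication is due to Nourdin and Poly \cite{NPo}. The converse is immediate. Theorem \ref{thm:main} shows that (b) and (c) are equivalent.
\end{proof}

\section{Applications to Gaussian polynomials}\label{sec5}

\subsection{Existence of admissible operators}

\begin{thm}\label{thm:exist}
Let $h\in\R[x_1,\dots,x_d]$ have degree $q\ge3$. Then $Y=h(X)$ has a $q$-admissible Stein operator in each of the following cases: (a) $h_q$ is nonsingular; (b) $h$ is homogeneous.
\end{thm}

\begin{proof}
(a) We use a reduction of Griffiths--Dwork type. In $\R[x,z^{\pm1}]$, write $\equiv$ for congruence modulo the $\R[z^{\pm1}]$-module
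\[
\sum_{i=1}^d(\partial_i-x_i+z\,\partial_ih)\,\R[x,z^{\pm1}] .
\]
If $u\equiv0$, Gaussian integration by parts gives $\E[u(X,it)e^{itY}]=0$ for real $t\neq0$.

By the Nullstellensatz there is $e_0$ such that every form $u(x)$ of degree $e>e_0$ equals $\sum_iu_i\partial_ih_q$, with forms $u_i$ of degree $e-q+1$. Then
\[
u\equiv\sum_i\big(z^{-1}(x_iu_i-\partial_iu_i)-u_i\,\partial_i(h-h_q)\big).
\]
This step lowers the degree in $x$. It does not raise the weighted degree, in which each $x_i$ counts $1$ and $z$ counts $2-q$. The polynomial $(z^qh^{q-2})^l$ has weighted degree $0$. It is thus congruent to an element of degree at most $e_0$ in $x$ and of weighted degree at most $0$. Such an element contains no negative power of $z$. So all these elements lie in one finitely generated $\R[z]$-module. That module is Noetherian, so for some $r\ge1$ and some $c_l\in\R[z]$,
\begin{equation}\label{eq:rel}
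(z^qh^{q-2})^r\equiv\sum_{l<r}c_l(z)(z^qh^{q-2})^l .
\end{equation}
Hence
\[
\St=y^{(q-2)r}\partial^{qr}-\sum_{l<r}y^{(q-2)l}\partial^{ql}c_l(\partial)
\]
is a Stein operator for $Y$. It has $m=(q-2)r$, $k_0=qr$ and $A_m(z)=z^{qr}$, so (A1) holds. Each of its monomials $y^j\partial^k$ has $j\le(1-2/q)k$, which is (A2).

(b) Write $Y=\varrho U$, where $\varrho=|X|^q$ and $U=h(X/|X|)$ are independent and $U$ is bounded. Near $z=0$, the function $\phi(z)=\E(1-zU)^{-1}$ is the integral over the real sphere of an algebraic form of top degree on the smooth variety $\{x\in\C^d:x\cdot x=1,\ zh(x)\ne1\}$. By the regularity of the Gauss--Manin connection \cite[Th\'eor\`eme II.7.9]{De}, such a period is annihilated by a nonzero operator with rational coefficients and only regular singularities, including at infinity.

Take the least common left multiple of this operator and its image under $z\mapsto-z$. Written as a monic polynomial in $z\partial_z$, it has even rational coefficients that are bounded at infinity. Clearing denominators gives
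\[
\sum_{i=0}^\rho z^{2(\rho-i)}r_i(z\partial_z)\,\phi=0,\qquad r_0\text{ monic},\quad \deg r_i\le\deg r_0 .
\]
The coefficient of $z^{k+2\rho}$ is $\sum_ir_i(k+2i)\,\E U^{k+2i}$, so this sum vanishes for $k\ge0$. With $\vartheta=y\partial$, it follows that $\sum_i\E[(r_i(\vartheta)y^{2i}f)(U)]=0$ for polynomial $f$. Since $U$ is bounded, the same holds for all smooth $f$.

Let $f(y)=e^{ity}$. Apply the identity to $f(\varrho\,\cdot)$ conditionally on $\varrho$, multiply by $\varrho^{2\rho}$ and take expectations:
\[
\sum_i\E\big[|X|^{2q(\rho-i)}(r_i(\vartheta)y^{2i}f)(Y)\big]=0 .
\]
Integration by parts and Euler's identity give $\E[|X|^{2l+2}g(Y)]=\E[|X|^{2l}((d+2l+q\vartheta)g)(Y)]$. So
\[
\St=\sum_{i=0}^\rho\Big(\prod_{l=0}^{q(\rho-i)-1}(d+2l+q\vartheta)\Big)r_i(\vartheta)\,y^{2i}
\]
satisfies the Stein identity, and we replace it by its real part. Put $m=q\rho+\deg r_0$. The $i$-th term is a combination of monomials $y^{k+2i}\partial^k$ with $k\le m-qi$. The only monomial of degree $m$ in $y$ is $y^m\partial^m$, and its coefficient is nonzero. Thus (A1) holds and $k_0=m$. Finally, $2i\le2(m-k)/q$ gives (A2).
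\end{proof}

\begin{ex}
Admissibility can be read off from the coefficients. For instance, the operator
\[
y-6\partial-99y\partial^2+(216-27y^2)\partial^3+486y\partial^4+(486y^2-1944)\partial^5
\]
for $H_3(X_1)$ has $m=2$, $k_0=3$ and $A_2(it)=it^3(27+486t^2)$, and it is $3$-admissible. The same inspection shows that all eight operators for $H_q(X_1)$, $3\le q\le6$, in \cite[Appendix A]{AGG1} are $q$-admissible. So is Gaunt's operator $\partial(y\partial)^{q-1}-y$ for $X_1\cdots X_q$ \cite{Ga}, for every $q\ge3$. Theorem \ref{thm:main} applies to each of them.
\end{ex}

\subsection{False solutions and non-algebraic targets}

The next example shows that Theorem \ref{thm:main} depends on $F$ being a Wiener polynomial.

\begin{ex}\label{ex:false}
Let $h=32x_1^5+x_2^5$, and let $\St$ be the operator constructed from \eqref{eq:rel}. Let $\gamma$ be the standard Gaussian density and $\zeta=e^{i\pi/5}$. Define $\nu$ as the image under $h$ of the signed measure $\gamma(x_1)\im(\zeta\gamma(\zeta x_2))\,dx$.

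Relation \eqref{eq:rel} says that $\sum_jA_j(z)h^je^{zh}\gamma(x_1)\gamma(x_2)$ is a divergence. The substitutions $x_2\mapsto-\zeta^{\pm1}x_2$ preserve $h$, and $\re\zeta^2>0$. Hence $\int\St f\,d\nu=0$ for $f(y)=e^{ity}$. All moments of $\nu$ vanish, because $\int x^{5j}\zeta\gamma(\zeta x)\,dx=\zeta^{-5j}\E X_2^{5j}$ is real. The measure $\nu$ is the convolution of the law of $32X_1^5$ with a nonzero measure. The characteristic function of that law is analytic for $t\ne0$, as one sees by rescaling $x_1$, so its zeros are isolated. Thus $\nu\ne0$.

The density of $32X_1^5$ is a multiple of $p(y)=|y|^{-4/5}\exp(-|y|^{2/5}/8)$. For every $c>1/8$, the function $\int e^{-cx^2}p(y-x^5)\,dx$ is positive and continuous for $y\ne0$, and comparable to $|y|^{-3/5}$ near $0$. It is comparable to $p(y)$ at infinity, since $|y|^{2/5}\le|y-x^5|^{2/5}+x^2$. Comparing $c=1/2$ with $c=\frac12\cos(2\pi/5)>1/8$ shows that $|\nu|\le C\,\mathrm{Law}(Y)$. So, for small $\epsilon>0$, the measure $\mathrm{Law}(Y)+\epsilon\nu$ is a different probability law with the same moments and the same Stein identity. By Theorem \ref{thm:main}, it is not the law of any Wiener polynomial.
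\end{ex}

One may always bound $\E|\E[\Theta(F)\mid F]|$ by $\|\Theta(F)\|_2$, which the product formula expresses through contractions of the kernels of $F$. This bound vanishes at $F=Y$ exactly when $\St$ is algebraic. It was asked in \cite[Example 3.1]{AGG1} whether $X_1^2X_2^2$, or a product of three or more independent Gaussians, has an algebraic Stein operator. Both answers are negative, so for these targets the conditional expectation in our criterion cannot be dropped.

\begin{prop}
Let $h=x_1\cdots x_q$ with $q\ge3$, or $h=x_1^2x_2^2$. Then $\Theta(Y)\neq0$ for every polynomial Stein operator of $Y=h(X)$.
\end{prop}

\begin{proof}
Write $\St=\sum a_{jk}y^j\partial^k$, so that $\Theta(Y)=\sum a_{jk}\Gamma_Y^{T-k}(h^j)$. Let $V=\nabla h\cdot\nabla$. For $j\ge1$, the polynomial $\Gamma_Y^r(h^j)$ is a positive multiple of the form $V^rh^j$, of degree $qj+(q-2)r$, plus terms of lower degree. The terms with $j=0$ are constant, and $m\ge1$. If $\Theta(Y)=0$, the terms of highest degree therefore give a relation
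\[
\sum_{1\le j\le J}c_jV^{r_j}h^j=0,\qquad c_J\neq0,
\]
in which $qj+(q-2)r_j$ is the same for all indices that occur. For $j<J$, the integer $r_j-r_J=q(J-j)/(q-2)$ is at least $2$.

Let $x(s)$, $s\in\R$, be a complex solution of $x'=\nabla h(x)$ for which $u=h\circ x$ is a Schwartz function. Then $\sum_jc_j(u^j)^{(r_j)}=0$. The Fourier transform of $u^J$ is thus $O(\xi^2)$ at the origin, that is,
\begin{equation}\label{eq:van}
\int u^J\,ds=\int s\,u^J\,ds=0 .
\end{equation}

For $h=x_1^2x_2^2$ take $x_1=i(1+e^{-4s})^{-1/2}$ and $x_2=(1+e^{4s})^{-1/2}$. Then $u=-\frac14\operatorname{sech}^2(2s)$, which contradicts \eqref{eq:van}. For $h=x_1\cdots x_q$ take
\[
x_1=x_2=i\operatorname{sech}\sigma,\qquad x_3=-\tanh\sigma,\qquad x_k=\beta(\sigma):=(1+\tanh^2\sigma)^{1/2}\quad(k\ge4),
\]
where $\sigma'(s)=\beta(\sigma)^{q-3}$ and $\sigma(0)=0$. Then $u=\beta(\sigma)^{q-3}\operatorname{sech}^2\sigma\,\tanh\sigma$ is a Schwartz function with the sign of $s$. The first integral in \eqref{eq:van} is positive if $J$ is even, and the second is positive if $J$ is odd.
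\end{proof}

\appendix
\section{Auxiliary lemma}\label{app}

The following lemma is a weighted form of the smoothing argument of \cite{NPo}.

\begin{lem}\label{lem:smooth}
Fix $Q,N,B$. Consider signed measures of the form $g\mapsto\E[Ug(F)]$, where $F,U\in\W_Q$, $\|F\|_2,\|U\|_2\le B$ and $\operatorname{Var}F\ge1/B$. Let $\mu$ be such a measure or a difference of two of them. If $|\widehat\mu(t)|\le\varepsilon(1+|t|)^N$ on $\R$, then $\|\mu\|_{\rm TV}\le C\varepsilon^\alpha$, where $C,\alpha>0$ depend only on $Q,N,B$.
\end{lem}

\begin{proof}
Let $\gamma_\sigma$ be the $N(0,\sigma^2)$ density, and let $g$ be continuous with $|g|\le1$. The function $u=g-g*\gamma_\sigma$ has a primitive $u_1$ with $|u_1|\le\sigma$. Indeed, convolve $g$ with the difference of the distribution functions of the point mass at $0$ and of $N(0,\sigma^2)$. For $0<\lambda\le1$, integration by parts gives
\[
\E[Uu(F)]=\E\Big[\frac{\lambda\,Uu(F)}{|\nabla F|^2+\lambda}\Big]+\E\Big[u_1(F)\,\delta\Big(\frac{U\nabla F}{|\nabla F|^2+\lambda}\Big)\Big].
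\]
We have $\E|\nabla F|^2\ge1/B$, so the Carbery--Wright inequality \cite{CW} gives $\PP(|\nabla F|^2\le x)\le Cx^{1/(2Q)}$ for $x\le1$. Splitting at $|\nabla F|^2=\sqrt\lambda$ bounds the first term by $C\lambda^{1/(8Q)}$. The second is at most $C\sigma\lambda^{-2}$, by hypercontractivity. With $\lambda=\sigma^{1/4}$ we obtain $\|\mu-\mu*\gamma_\sigma\|_{\rm TV}\le C\sigma^{1/(32Q)}$ for $\sigma\le1$.

By Fourier inversion, $\mu*\gamma_\sigma$ has a density bounded by $C\varepsilon\sigma^{-N-1}$. Its total variation outside $[-1/\sigma,1/\sigma]$ is at most $C\sigma$. For $0<\varepsilon\le1$, take $\sigma=\varepsilon^{1/(N+3)}$. The other cases are trivial.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AW} \textsc{Adamczak, R., Wolff, P.} (2015). Concentration inequalities for non-Lipschitz functions with bounded derivatives of higher order. \emph{Probab. Theory Related Fields} \textbf{162}, 531--586.
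\bibitem{AMPS} \textsc{Arras, B., Mijoule, G., Poly, G., Swan, Y.} (2016). A new approach to the Stein--Tikhomirov method: with applications to the second Wiener chaos and Dickman convergence. arXiv:1605.06819.
\bibitem{As} \textsc{Assaad, O. J.} (2026). Weak limits of multiple Wiener integrals: representation, extraction, and realization. arXiv:2608.12492.
\bibitem{AGG1} \textsc{Azmoodeh, E., Gasbarra, D., Gaunt, R. E.} (2019). On algebraic Stein operators for Gaussian polynomials. arXiv:1912.04605.
\bibitem{AGG2} \textsc{Azmoodeh, E., Gasbarra, D., Gaunt, R. E.} (2021). An asymptotic approach to proving sufficiency of Stein characterisations. arXiv:2109.08579.
\bibitem{AGG3} \textsc{Azmoodeh, E., Gasbarra, D., Gaunt, R. E.} (2022). Polynomial Stein operators: a noncommutative algebra perspective. arXiv:2212.07321.
\bibitem{APP} \textsc{Azmoodeh, E., Peccati, G., Poly, G.} (2015). Convergence towards linear combinations of chi-squared random variables: a Malliavin-based approach. \emph{S\'eminaire de Probabilit\'es} XLVII, 339--367.
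\bibitem{Be} \textsc{Bernstein, I. N.} (1972). The analytic continuation of generalized functions with respect to a parameter. \emph{Funct. Anal. Appl.} \textbf{6}, 273--285.
\bibitem{CW} \textsc{Carbery, A., Wright, J.} (2001). Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$. \emph{Math. Res. Lett.} \textbf{8}, 233--248.
\bibitem{DS} \textsc{De, A., Servedio, R.} (2013). Efficient deterministic approximate counting for low-degree polynomial threshold functions. arXiv:1311.7178.
\bibitem{De} \textsc{Deligne, P.} (1970). \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers.} Lecture Notes in Math. 163, Springer.
\bibitem{ET} \textsc{Eichelsbacher, P., Th\"ale, C.} (2015). Malliavin--Stein method for variance-gamma approximation on Wiener space. \emph{Electron. J. Probab.} \textbf{20}, no. 123.
\bibitem{Ga} \textsc{Gaunt, R. E.} (2017). On Stein's method for products of normal random variables and zero bias couplings. \emph{Bernoulli} \textbf{23}, 3311--3345.
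\bibitem{HMP} \textsc{Herry, R., Malicet, D., Poly, G.} (2024). Limit distributions for polynomials with independent and identically distributed entries. arXiv:2412.06749.
\bibitem{Jo} \textsc{Jones, C.} (2026). Regularity lemma for Gaussian polynomials. arXiv:2610.16180.
\bibitem{Ka} \textsc{Kane, D. M.} (2010). $k$-independent Gaussians fool polynomial threshold functions. arXiv:1012.1614.
\bibitem{Kr} \textsc{Krein, C.} (2019). Weak convergence on Wiener space: targeting the first two chaoses. \emph{ALEA} \textbf{16}, 85--139.
\bibitem{La} \textsc{Lata{\l}a, R.} (2006). Estimates of moments and tails of Gaussian chaoses. \emph{Ann. Probab.} \textbf{34}, 2315--2331.
\bibitem{NP} \textsc{Nourdin, I., Peccati, G.} (2009). Stein's method on Wiener chaos. \emph{Probab. Theory Related Fields} \textbf{145}, 75--118.
\bibitem{NPbook} \textsc{Nourdin, I., Peccati, G.} (2012). \emph{Normal Approximations with Malliavin Calculus.} Cambridge University Press.
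\bibitem{NPo} \textsc{Nourdin, I., Poly, G.} (2013). Convergence in total variation on Wiener chaos. \emph{Stochastic Process. Appl.} \textbf{123}, 651--674.
\bibitem{Pe} \textsc{Peccati, G.} (2014). Quantitative CLTs on a Gaussian space: a survey of recent developments. \emph{ESAIM Proc.} \textbf{44}, 61--78.
\bibitem{So} \textsc{Sokal, A. D.} (1980). An improvement of Watson's theorem on Borel summability. \emph{J. Math. Phys.} \textbf{21}, 261--263.
\bibitem{Wa} \textsc{Wasow, W.} (1965). \emph{Asymptotic Expansions for Ordinary Differential Equations.} Interscience.
\end{thebibliography}
\end{document}
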